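\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ve}{\varepsilon}
\newcommand{\med}{\mathfrak m_\lambda}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Exponential Concentration of Nodal Counts]{Exponential Concentration of Nodal Domain Counts for Riemannian and QCI Random Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nazarov and Sodin proved that the number of nodal domains of a random spherical harmonic is exponentially concentrated. For random sums of eigenfunctions with different eigenvalues they proved a law of large numbers. Such sums can have very many small nodal domains, and the concentration argument does not apply to them.

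We prove exponential concentration on every closed real-analytic Riemannian manifold. The result covers spectral bands and ensembles of joint eigenfunctions of quantum completely integrable (QCI) systems. On surfaces, for all frequencies up to $\lambda$, we obtain the optimal rate $e^{-c\lambda^2}$. For $C^\infty$ metrics the deviation probability is $\mathcal O(\lambda^{-\infty})$, and we show that this cannot be improved, even for a QCI torus of revolution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Nodal domains of random waves}
Let $(M,g)$ be a closed, connected Riemannian manifold of dimension $n\ge2$, with an orthonormal basis of eigenfunctions $-\Delta_g\varphi_j=\lambda_j^2\varphi_j$. Write $E_\lambda$ for the complex span of those with $\lambda_j\le\lambda$. A subspace $V_\lambda\subset E_\lambda$, with orthonormal basis $\psi_1,\dots,\psi_D$, defines the random wave
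\[
f=f_\lambda=D^{-1/2}\operatorname{Re}\sum_{j=1}^D(a_j+ib_j)\psi_j ,
\]
where the $a_j,b_j$ are independent standard Gaussians. Its covariance is
\[
G(x,y)=D^{-1}\operatorname{Re}\Pi(x,y),
\]
with $\Pi$ the orthogonal projector onto $V_\lambda$. We study the number $N(f)$ of nodal domains, that is, of components of $\{f\ne0\}$.

For random spherical harmonics on $\mathbb S^2$, Nazarov and Sodin \cite{NS09} found a constant $\nu>0$ such that
\begin{equation}\label{e:NS}
\PP\big(|\lambda^{-2}N(f)-\nu|>\ve\big)\le C_\ve e^{-c_\ve\lambda}.
\end{equation}
Rozenshein \cite{Roz17} proved the analogue for eigenfunctions of flat tori, and Priya \cite{Pri20} proved local versions. These results concern exact eigenfunctions, whose nodal domains have volume $\gtrsim\lambda^{-n}$ by the Faber--Krahn inequality.

On a general manifold one has to mix different eigenvalues. The law of large numbers survives \cite{NS16,SW19}, but the volume bound does not: a finite sum of eigenfunctions can even have infinitely many nodal domains \cite{BLS20}. Lower tail estimates are known for some fields with decaying correlations \cite{RV19,BMR20}. In dimension one, Jensen's formula gives two-sided concentration \cite{BDFZ20}. To our knowledge, no analogue of \eqref{e:NS} was known for sums over $\lambda_j\le\lambda$, even on the round sphere. See \cite{Wig23} for a survey.

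\subsection{Spectral bands and QCI ensembles}
Eswarathasan, Greenleaf and Keeler \cite{EGK24} proved a microlocalized pointwise Weyl law for QCI systems, motivated in part by nodal counts. In \cite[\S1.4.2]{EGK24} they propose that ensembles of joint eigenfunctions obey the Nazarov--Sodin law, and they ask about exponential concentration. The following definition includes the projectors of that paper.

\begin{defn}\label{d:ens}
(a) A \emph{band ensemble} is the span of the $\varphi_j$ with $\lambda-w\le\lambda_j\le\lambda$. Here $w_0\le w\le\lambda$, and $w_0=w_0(M,g)$ is a large constant.

(b) Let $P_1=\sqrt{-\Delta_g},P_2,\dots,P_m$ be commuting, self-adjoint, classical pseudodifferential operators of order one, with principal symbols $p=(p_1,\dots,p_m)$. Let $\mathcal C\subset[-1,1]\times\R^{m-1}$ be compact. Assume that for every $x\in M$, the set $\{\xi:p(x,\xi)\in\operatorname{int}\mathcal C\}$ is nonempty and $\{\xi:p(x,\xi)\in\partial\mathcal C\}$ has measure zero. The \emph{joint ensemble} is the span of the joint eigenfunctions whose joint eigenvalue lies in $\lambda\mathcal C$.

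(c) A joint ensemble is \emph{analytic} if $(M,g)$ is real analytic and one of the following holds:
\begin{itemize}
\item $0\in\operatorname{int}\mathcal C$; or
\item each $P_i$ has a power $P_i^{e_i}$ which is a differential operator with analytic coefficients, and $P_i\ge0$ whenever $e_i>1$.
\end{itemize}
\end{defn}

Taking $m=1$ gives the bands $\alpha\lambda\le\lambda_j\le\lambda$, $0\le\alpha<1$, on an arbitrary manifold. Taking $m=n$ and $\mathcal C$ a box centered at $0$ gives, after rescaling $\lambda$, the projector $\Pi_{\lambda,\overline c}$ of \cite{EGK24} for a QCI Laplacian. Both are analytic as soon as the metric is.

\subsection{Setup and statement of main results}
Let $\med$ be a median of $N(f_\lambda)$. For joint ensembles, and for bands with $w\to\infty$ and $w=o(\lambda)$, Lemma \ref{l:cov} shows that $\lambda^{-n}\med$ tends to a Nazarov--Sodin constant $\nu>0$.

\begin{thm}\label{t:main}
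Let $(M,g)$ be real analytic and let $\ve>0$.

(a) For every analytic joint ensemble there are $C,c>0$ such that, for large $\lambda$,
\[
\PP\big(|\lambda^{-n}N(f_\lambda)-\nu|>\ve\big)\le Ce^{-c\lambda^2}.
\]

(b) There are $C,c>0$ such that, for large $\lambda$ and every band ensemble,
\[
\PP\big(|N(f_\lambda)-\med|>\ve\lambda^n\big)\le Ce^{-c\lambda}.
\]
\end{thm}

When $n=2$, the exponent is comparable to $\dim V_\lambda$ in (a), and also in (b) if $w$ is bounded. The rate in (a) is optimal on every surface when $V_\lambda$ contains the constants; see Section \ref{s:final}.

The next two theorems determine what is true without analyticity.

\begin{thm}\label{t:smooth}
Let $(M,g)$ be smooth. For every band or joint ensemble and all $\ve,A>0$,
\[
\PP\big(N(f_\lambda)<\med-\ve\lambda^n\big)\le Ce^{-c_\ve D},\qquad
\PP\big(N(f_\lambda)>\med+\ve\lambda^n\big)\le C_{\ve,A}\lambda^{-A}.
\]
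\end{thm}

\begin{thm}\label{t:counter}
Let $\psi$ be a positive decreasing function with $\psi(\lambda)=\mathcal O(\lambda^{-\infty})$. There are a smooth metric $\rho(x)(dx^2+dy^2)$ on $\mathbb T^2$ and a sequence of $\lambda\to\infty$ along which the ensemble $V_\lambda=E_\lambda$ satisfies
\[
\PP\big(N(f_\lambda)\ge\lambda^3\big)\ge\psi(\lambda).
\]
\end{thm}

\subsection{Discussion of the theorems}

\subsubsection{New information and implications}
The metric in Theorem \ref{t:counter} is QCI, with $P_2=D_y$, and $E_\lambda$ is the joint ensemble of a sufficiently tall box. So the concentration question of \cite{EGK24} has a negative answer for smooth systems and a positive answer for analytic ones. The positive answer needs neither integrability nor any condition on the geodesic flow.

By Theorem \ref{t:smooth} and the Borel--Cantelli lemma, the Nazarov--Sodin law holds almost surely along $\lambda\in\mathbb N$ on every smooth manifold, for any coupling of the $f_\lambda$.

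\subsubsection{Future questions}
For $n\ge3$, and for bands with $1\ll w\ll\lambda$, our upper tail bounds fall short of $e^{-cD}$. We do not know the true rate in those cases. We also do not treat joint ensembles with a classically forbidden region.

\subsection{Outline of the proof}
The \emph{depth} of a nodal domain is the maximum of $|f|$ on it. Let $N_\tau(f)$ be the number of nodal domains of depth at most $\tau$. In Section \ref{s:stab} we show that $N(f)$ concentrates up to an error $N_\tau(f)$. This step combines the isoperimetric method of \cite{NS09} with coarse counting by polynomial approximation, as in \cite{Yom85,BPP22}. The main task is then to bound $N_\tau(f)$, and we do it in three steps.

First, each shallow domain contains a critical point with a small critical value. In Section \ref{s:crit} we prove an exponential moment bound for such points, weighted by their covariance determinant. It requires no nondegeneracy. The averaging over great spheres in its proof extends a device of Kane \cite{Kan11}.

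Second, the determinant could be tiny because the points cluster. In Section \ref{s:leja} we show that an analytic function cannot have many nodal domains whose marked points cluster too strongly. As a result, an overcrowded cube of $r$ wavelengths contains $q$ quantitatively independent points at which $|f|\le e^{-t}$, with $qt\ge r^2$.

Third, Section \ref{s:det} shows that the contributions of distant cubes multiply, even when their sizes differ greatly. For joint ensembles this uses Kergin interpolation, which was applied to moments of critical point counts in \cite{GS24}.

Section \ref{s:proofs} completes the proofs of Theorems \ref{t:main} and \ref{t:smooth}. Section \ref{s:counter} proves Theorem \ref{t:counter}. The use of a rapidly oscillating conformal factor there is suggested by \cite{BLS20}.

\subsection{Notation}
\begin{itemize}
\item $\|u\|$ is the norm in $L^2(M,g)$, and $\lambda$ is always large.
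\item In Sections \ref{s:stab}, \ref{s:det} and \ref{s:proofs}, distances and derivatives are in \emph{wavelength units} unless stated otherwise. This means that we use the metric $\lambda^2g$ and multiply local coordinates by $\lambda$.
\item The \emph{cells} are the unit balls about a maximal $1$-separated set. There are $\asymp\lambda^n$ of them.
\item A point is \emph{$\tau$-unstable} for $u$ if $|u|\le\tau$ and $|\nabla u|\le\tau$ there. $U_\tau(u)$ is the number of cells that contain such a point.
\item For a finite set $X$, $G_X$ is the matrix $(G(x,y))_{x,y\in X}$.
\item The \emph{Milnor--Thom bound} \cite{Mil64} says that a subset of $\R^n$ defined by a bounded number of polynomial inequalities of degree at most $d$ has $\mathcal O(d^n)$ components.
\end{itemize}

\section{Examples}

\subsection{Flat tori}
Take the operators $\sqrt{-\Delta},D_1,\dots,D_n$ and $\mathcal C=[-1,1]\times K$, where $K$ is a convex body inside the open unit ball. Theorem \ref{t:main}(a) then applies to random trigonometric polynomials with frequencies in $\lambda K$.

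\subsection{Surfaces of revolution}
On an analytic sphere of revolution take $P_2=D_\theta$ and $\mathcal C=\{\alpha\le s_1\le1,\ |s_2|\le\gamma s_1\}$, with $0\le\alpha<1$ and $\gamma>0$. A meridian passes through every point, so this is an analytic joint ensemble. The fiber rank condition of \cite{EGK24} fails at the poles, but they need not be excluded here.

\subsection{Liouville tori}
Let $g=(U_1(x_1)-U_2(x_2))(dx_1^2+dx_2^2)$ with $U_1>U_2>0$ analytic. Let $P_2$ be the nonnegative square root of $-(U_1-U_2)^{-1}(U_2\partial_1^2+U_1\partial_2^2)$. Over $x$, the ratio $p_2^2/p_1^2$ takes every value in $[U_2(x_2),U_1(x_1)]$. So if $\max U_2<\gamma^2<\min U_1$, any truncated sector about the ray $s_2=\gamma s_1$ gives an analytic joint ensemble.

\section{Covariance Kernels and Stability of Nodal Domains}\label{s:stab}

In this section $M$ is only assumed smooth.

\begin{lem}\label{l:cov}
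(i) $D\asymp w\lambda^{n-1}$ for bands, and $D\asymp\lambda^n$ for joint ensembles.

(ii) Uniformly in $x$ and $\lambda$, each derivative of $f$ has bounded variance, and the covariance matrix of $(f(x),\nabla f(x))$ is bounded below.

(iii) For joint ensembles, and for bands with $w\to\infty$ and $w=o(\lambda)$, $\lambda^{-n}N(f)$ converges in probability to a constant $\nu>0$.
\end{lem}

\begin{proof}
For bands, (i) and (ii) follow from the pointwise Weyl law and its version with derivatives \cite{Hor68,Xu04}, since the remainder has relative size $\mathcal O(1/w)$. When $w\to\infty$ and $w=o(\lambda)$, the same law shows that $G$ converges locally to the Fourier transform of a uniform measure on the unit sphere.

For joint ensembles, choose $0\le\beta_-\le\mathbf 1_{\mathcal C}\le\beta_+$, with $\beta_\pm\in C_c^\infty$ constant near $0$. By the functional calculus \cite{Str72}, $\beta_\pm(P/\lambda)$ are semiclassical pseudodifferential operators with principal symbols $\beta_\pm(p)$. The inequalities $\beta_-(P/\lambda)\le\Pi\le\beta_+(P/\lambda)$ give (i) and (ii). The kernel of $\Pi-\beta_-(P/\lambda)$ is positive semidefinite, so by Cauchy--Schwarz it is controlled by the diagonal of $(\beta_+-\beta_-)(P/\lambda)$. Letting $\beta_\pm$ approach $\mathbf 1_{\mathcal C}$, we find in normal wavelength coordinates at $x$ that
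\[
\lambda^{-n}\Pi(u,v)\longrightarrow(2\pi)^{-n}\int_{p(x,\xi)\in\mathcal C}e^{i(u-v)\cdot\xi}\,d\xi .
\]

We now use \cite[Theorems 1 and 3]{NS16}. Suppose that (ii) holds and that at almost every $x$ the covariance has a local limit whose spectral measure $\rho_x$ has no atoms. Then $\lambda^{-n}$ times the number of components of $\{f=0\}$ converges in $L^1$ to $\int_M\nu(\rho_x)\,dx$. The constant $\nu(\rho)$ is positive if the support of $\rho$ has interior or is a sphere about $0$. The number of components differs from $N(f)$ by at most $1+b_1(M)$, so (iii) follows.
\end{proof}

We record three standard facts. Elliptic regularity and the Sobolev inequality give
\begin{equation}\label{e:PP}
\sum_{\text{cells }Q}\|u\|_{C^k(2Q)}^2\le C_k\lambda^n\|u\|^2,\qquad u\in E_\lambda .
\end{equation}
Next, by Jackson's theorem a real $u$ is within $\tau/3$ on $Q$ of a polynomial $R$ of degree $\lesssim1+(\|u\|_{C^k(2Q)}/\tau)^{1/k}$. Each component of $Q\cap\{|R|\ge\tau/2\}$ lies in one nodal domain of $u$. The Milnor--Thom bound therefore gives
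\begin{equation}\label{e:coarse}
\#\{\text{nodal domains meeting }Q\cap\{|u|\ge\tau\}\}\le C_k\big(1+(\|u\|_{C^k(2Q)}/\tau)^{n/k}\big).
\end{equation}
Finally, $\PP(\|f\|>2)\le e^{-cD}$, and Gaussian concentration \cite{Led01} gives
\begin{equation}\label{e:iso}
\PP(f\in\mathcal A)\ge\tfrac14\quad\Longrightarrow\quad\PP\big(\operatorname{dist}_{L^2}(f,\mathcal A)\ge s\big)\le4e^{-s^2D/4}.
\end{equation}

\begin{lem}\label{l:unstable}
For $0<\tau<1$ we have $\EE N_\tau(f)\lesssim\tau\lambda^n$, $\EE U_\tau(f)\lesssim\tau^{1/2}\lambda^n$, and
\[
\PP\big(U_\tau(f)>C\tau^{1/2}\lambda^n\big)\le4e^{-\tau^{5/2}D/4}.
\]
\end{lem}

\begin{proof}
A domain of depth at most $\tau$ contains a critical point with $|f|\le\tau$. The first bound follows from the Kac--Rice formula and Lemma \ref{l:cov}(ii).

Suppose that $Q$ contains a $\tau$-unstable point and that $\|f\|_{C^2(2Q)}\le b$, where $b\ge1$. Then $|f|+|\nabla f|\lesssim b\tau$ on a ball of radius $\tau$. The expected volume of the part of $2Q$ where this holds is $\lesssim(b\tau)^{n+1}$, so the event has probability $\lesssim b^{n+1}\tau$. All moments of $\|f\|_{C^2(2Q)}$ are bounded. Taking $b=\tau^{-1/(2n+2)}$ gives the second bound.

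Thus $\mathcal A=\{U_{2\tau}\le C\tau^{1/2}\lambda^n\}$ has probability at least $1/2$. If $\|h\|\le\tau^{5/4}$, then by \eqref{e:PP} the $C^1$ norm of $h$ exceeds $\tau$ on only $\mathcal O(\tau^{1/2}\lambda^n)$ cells. Now apply \eqref{e:iso}.
\end{proof}

\begin{lem}\label{l:stab}
Let $u_0,u_1\in E_\lambda$ be real, with $\|u_0\|\le2$, $\|u_1-u_0\|\le\tau^{5/4}$ and $U_\tau(u_0)\lesssim\tau^{1/2}\lambda^n$. Then
\[
N(u_i)\le N(u_{1-i})+N_\tau(u_i)+C\tau^{1/8}\lambda^n,\qquad i=0,1.
\]
\end{lem}

\begin{proof}
Put $h=u_1-u_0$ and $u_s=u_0+sh$. Let $\mathcal U$ be the union of the cells which contain either a $\tau$-unstable point of $u_0$ or a point with $|h|+|\nabla h|>\tau/10$. There are $\mathcal O(\tau^{1/2}\lambda^n)$ such cells. Outside $\mathcal U$ we have $\max(|u_s|,|\nabla u_s|)\ge0.9\tau$.

Multiply the vector field $-h\nabla u_s/|\nabla u_s|^2$ by a cutoff supported in $\{|u_s|\le\tau/2\}\setminus\mathcal U$, equal to $1$ where $|u_s|\le\tau/4$ and the distance to $\mathcal U$ is at least $1$. The flow of this field moves points by at most $1/9$. Along a trajectory that starts at distance at least $2$ from $\mathcal U$, the function $u_s$ vanishes either always or never. Hence the nodal domains of $u_i$ at distance more than $2$ from $\mathcal U$ are carried injectively to nodal domains of $u_{1-i}$.

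Let $\Omega$ be any other nodal domain of $u_i$, of depth more than $\tau$. We claim that $|u_i|\ge\tau/2$ at some point of $\Omega$ within distance $5$ of $\mathcal U$. This is clear if all of $\Omega$ lies within that distance. Otherwise $\Omega$ contains a point at distance $3$ from $\mathcal U$, and we follow the gradient of $|u_i|$ from that point for length at most $1$.

Now use \eqref{e:coarse} with $k=8n$ on the $\mathcal O(\tau^{1/2}\lambda^n)$ cells near $\mathcal U$. By Cauchy--Schwarz and \eqref{e:PP}, the number of such $\Omega$ is $\lesssim\tau^{-1/8}\tau^{1/4}\lambda^n$.
\end{proof}

\begin{cor}\label{c:reduce}
Outside an event of probability at most $8e^{-\tau^{5/2}D/4}$,
\[
\med-C\tau^{1/8}\lambda^n\le N(f)\le\med+N_\tau(f)+C\tau^{1/8}\lambda^n .
\]
\end{cor}

\begin{proof}
For $C$ large, the conditions $\|f\|\le2$, $U_\tau\le C\tau^{1/2}\lambda^n$ and $N_\tau\le C\tau\lambda^n$ hold together with probability at least $3/4$. Intersect this event with $\{N\ge\med\}$ for the lower bound, and with $\{N\le\med\}$ for the upper bound. Then apply \eqref{e:iso} and Lemma \ref{l:stab}.
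\end{proof}

\section{Critical Values of Gaussian Polynomials}\label{s:crit}

\begin{prop}\label{p:crit}
Let $F$ be a centered Gaussian polynomial of degree at most $d$ on $\R^n$, with covariance $G^F$. Suppose that $G^F(x,x)\le\sigma^2$ on an open set $O$, and let $\omega:\R\to[0,\infty)$ be Borel and integrable. Let $Y$ be the set of nondegenerate critical points of $F$ in $O$, and put
\[
\mathcal Z=\det\big(I+\operatorname{diag}(\omega(F(y)))_{y\in Y}\,G^F_Y\big).
\]
Then $\EE\mathcal Z\le\exp\big((n+1)\sigma d^n\|\omega\|_{L^1}\big)$. Replacing $Y$ by a subset does not increase $\mathcal Z$.
\end{prop}

\begin{proof}
We have $\mathcal Z=\sum_{S\subset Y}\det G^F_S\prod_{y\in S}\omega(F(y))$, which proves the last assertion. By Hadamard's inequality, $\det G^F_S\le\sigma^{|S|}(\det G^F_S)^{1/2}$. So it suffices to show that
\begin{equation}\label{e:Iq}
I_q:=\EE\sum_{(y_1,\dots,y_q)}\big(\det G^F_{\{y_1,\dots,y_q\}}\big)^{1/2}\prod_i\omega(F(y_i))\le\big((n+1)d^n\|\omega\|_{L^1}\big)^q,
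\end{equation}
where the sum runs over ordered tuples of distinct points of $Y$.

Take independent copies $F_0,\dots,F_q$ of $F$, and set $F_\zeta=\sum_l\zeta_lF_l$ for $\zeta\in\R^{q+1}$. Let $\mathcal M$ be the set of $(\zeta,y_1,\dots,y_q)$ such that $\zeta\in\mathbb S^q$ and the $y_i$ are distinct nondegenerate critical points of $F_\zeta$ in $O$. It is a manifold, and its projection to $\mathbb S^q$ is a local diffeomorphism. Define $v:\mathcal M\to\R^q$ by $v_i=F_\zeta(y_i)$.

A regular point of $v$ in the fiber over $v^0$ is a nondegenerate solution of
\[
|\zeta|^2=1,\qquad \nabla F_\zeta(y_i)=0,\qquad F_\zeta(y_i)=v_i^0\qquad(1\le i\le q).
\]
By the multihomogeneous B\'ezout theorem \cite{MS87}, the number of such solutions is at most the coefficient of $z^{q+1}\prod_iz_i^n$ in $2z\prod_i(z+dz_i)^{n+1}$. This coefficient is $2((n+1)d^n)^q$. The area formula now gives
\begin{equation}\label{e:area}
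\int_{\mathbb S^q}\sum_{(y_1,\dots,y_q)}|\det d_\zeta v|\prod_i\omega(v_i)\,d\zeta\le2\big((n+1)d^n\|\omega\|_{L^1}\big)^q .
\end{equation}

Fix $\zeta$, and let $e_1,\dots,e_q$ be an orthonormal basis of $\zeta^\perp$. Since the $y_i$ are critical points, $d_\zeta v$ is the matrix $(F_{e_l}(y_i))_{i,l}$. The polynomials $F_\zeta,F_{e_1},\dots,F_{e_q}$ are independent copies of $F$. Conditionally on $F_\zeta$, the mean of $|\det d_\zeta v|$ is therefore $\kappa_q(\det G^F_{\{y_1,\dots,y_q\}})^{1/2}$. Here $\kappa_q$ is the mean absolute determinant of a standard Gaussian $q\times q$ matrix. So the left side of \eqref{e:area} has mean $\kappa_q|\mathbb S^q|I_q=2(2\pi)^{q/2}I_q$, and \eqref{e:Iq} follows.
\end{proof}

\section{Overcrowding and Leja Sets}\label{s:leja}

\begin{defn}
Points $z_1,\dots,z_q\in[-1,1]^n$ form a \emph{$t$-Leja set} if, for some coordinate $a$,
\[
\prod_{i<l}|z_l^a-z_i^a|\ge e^{-t/16},\qquad 1\le l\le q .
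\]
We use the same term in any cube, after translating and scaling it to $[-1,1]^n$. A single point is a $t$-Leja set.
\end{defn}

\begin{lem}\label{l:leja}
Let $t$ be large. Let $u$ be holomorphic near the polydisc $\{|z^a|\le5\}$, bounded there by $e^t$, and real on $[-1,1]^n$. Let $X\subset[-1,1]^n$ consist of points with $|u|\ge e^{-2t}$, no two in the same component of $[-1,1]^n\cap\{u\ne0\}$. Then, with $C=C(n)$:

(i) $|X|\le Ct^n$;

(ii) if $|X|>Cq^n$, then $X$ contains a $t$-Leja set of $q$ points.
\end{lem}

\begin{proof}
The Taylor polynomial $R$ of $u$ of a suitable degree $\mathcal O(t)$ satisfies $|u-R|\le e^{-2t}/3$ on $[-1,1]^n$. The set $[-1,1]^n\cap\{|R|\ge e^{-2t}/2\}$ contains $X$, and $u$ does not vanish on it. The Milnor--Thom bound gives (i).

For (ii), suppose that there is no such Leja set. For each coordinate $a$, choose points of $X$ successively, for as long as the Leja inequality can be maintained. The process stops with fewer than $q$ points. It thus produces a monic polynomial $W_a$ of degree less than $q$, with roots in $[-1,1]$, such that $|W_a(z^a)|<e^{-t/16}$ for all $z\in X$. Define
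\[
R(z)=\frac1{(2\pi i)^n}\int_{|\zeta^1|=\dots=|\zeta^n|=5}u(\zeta)\prod_{a=1}^n\frac{1-\big(W_a(z^a)/W_a(\zeta^a)\big)^{64}}{\zeta^a-z^a}\,d\zeta .
\]
This is a real polynomial of degree $\mathcal O(q)$. On the contour $|W_a|\ge1$. Comparison with Cauchy's formula gives $|u-R|\le Ce^{t-4t}\le e^{-2t}/3$ on
\[
\mathcal L=\{z\in[-1,1]^n:|W_a(z^a)|\le e^{-t/16}\text{ for all }a\}.
\]
The points of $X$ therefore lie in different components of $\mathcal L\cap\{|R|\ge e^{-2t}/2\}$. This set has $\mathcal O(q^n)$ components.
\end{proof}

\section{Lower Bounds for Covariance Determinants}\label{s:det}

\subsection{Band ensembles}
For bands we use one point from each cube. The first half of the next proof is a variant of the localized estimates of Sogge \cite{Sog16}.

\begin{lem}\label{l:band}
Consider a band ensemble. Let $X=\{x_j\}$, and suppose that the balls $B(x_j,r_j)$ are disjoint, with dyadic radii $1\le r_j\le\lambda$. There are $c,C>0$ such that, whenever $\omega_j\ge Cr_j/\lambda$ for all $j$,
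\[
\log\det\big(I+\operatorname{diag}(\omega_j)G_X\big)\ge c\sum_j\frac{r_j}\lambda\log\frac{\lambda\omega_j}{Cr_j}.
\]
\end{lem}

\begin{proof}
In this proof we use the metric $g$, in which the radii are $\rho_j=r_j/\lambda$. We claim that
\begin{equation}\label{e:bessel}
\sum_j\rho_j|u(x_j)|^2\lesssim D\|u\|^2,\qquad u\in V_\lambda .
\end{equation}
Split the band into $\mathcal O(w)$ unit intervals and apply Cauchy--Schwarz. It then suffices to prove \eqref{e:bessel} with $\lambda^{n-1}$ in place of $D$, for $u$ with frequencies in $[\mu,\mu+1]$ and $0\le\mu\le\lambda$.

Take an even Schwartz function $\beta\ge0$, with $\beta\ge1$ on $[-1,1]$ and $\operatorname{supp}\widehat\beta\subset[-1,1]$. Set $m_\rho(s)=\beta(\rho(s-\mu))+\beta(\rho(s+\mu))$. By finite propagation speed, the kernel $m_\rho(\sqrt{-\Delta_g})(x,\cdot)$ is supported in the ball of radius $\rho$ about $x$. By the pointwise Weyl law, its squared $L^2$ norm is $\lesssim\lambda^{n-1}/\rho$.

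On $[\mu,\mu+1]$ we have $m_\rho\ge1$ and $m_\rho'=\mathcal O(\rho)$. Hence $u=m_\rho(\sqrt{-\Delta_g})(c_\rho u+v_\rho)$, with $|c_\rho|\le1$ and $\|v_\rho\|\lesssim\rho\|u\|$. Since the balls are disjoint, the left side of \eqref{e:bessel} is
\[
\lesssim\lambda^{n-1}\Big(\|u\|^2+\sum_{\rho\text{ dyadic}}\|v_\rho\|^2\Big)\lesssim\lambda^{n-1}\|u\|^2 .
\]

Put $\mathsf A=\operatorname{diag}(\rho_j/C)$. For $C$ large, \eqref{e:bessel} says that $\mathsf M=\mathsf A^{1/2}G_X\mathsf A^{1/2}$ satisfies $0\le\mathsf M\le I$. Also $\mathsf M_{jj}\gtrsim\rho_j$. Let $\mathsf Z=\operatorname{diag}(C\omega_j/\rho_j)$. The operator concavity of the logarithm gives
\[
\log\det(I+\mathsf Z\mathsf M)\ge\operatorname{tr}\log\big((I-\mathsf M)+\mathsf M^{1/2}\mathsf Z\mathsf M^{1/2}\big)\ge\operatorname{tr}(\mathsf M\log\mathsf Z).
\]
The left side is the quantity to be bounded.
\end{proof}

\subsection{Analytic joint ensembles}
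Let $M$ be analytic. In a fixed analytic chart, written in wavelength coordinates, we have
\begin{equation}\label{e:bern}
\|\partial^\alpha u\|_{L^2(dx)}\le C^{k+1}\Big(\frac{\mu+k}\lambda\Big)^k\lambda^{n/2}\|u\|,\qquad u\in E_\mu,\quad k=|\alpha| .
\end{equation}
To see this, extend $u=\sum c_j\varphi_j$ to the harmonic function $\sum c_j\varphi_j(x)\cosh(\lambda_jy)$ on $M\times\R$. Apply the interior analytic estimates \cite{MN57} on balls of $g$-radius $ck/(\mu+k)$, and sum over a covering by such balls.

\begin{prop}\label{p:joint}
Consider an analytic joint ensemble and an analytic chart centered at $x_0\in M$. There are $L,B,r_*\ge1$ and $\kappa>0$ with the following property. Let $Q_j$ be cubes with dyadic sides $r_j\ge r_*$, whose dilates $10LQ_j$ are disjoint and lie in $[-2\kappa\lambda,2\kappa\lambda]^n$. Let $X_j$ be a $t_j$-Leja set in $Q_j$ with $q_j\le2r_j/B$ points, and let $X=\bigcup X_j$. Then
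\[
\det G_X\ge\prod_j\exp\big(-q_j(t_j/8+7r_j)\big).
\]
\end{prop}

\begin{proof}
We choose constants in the order $A$, $L$, $\kappa$, $B$, $r_*$. The letter $C$ denotes constants independent of all five. Write $\|u\|_*=\lambda^{n/2}\|u\|$.

\emph{Step 1: an operator that detects the ensemble.}
Assume first the second alternative of Definition \ref{d:ens}(c). Choose $\xi_0$ with $p(x_0,\xi_0)\in\operatorname{int}\mathcal C$, and set
\[
H=\sum_i\big(\lambda^{-e_i}P_i^{e_i}-p_i(x_0,\xi_0)^{e_i}\big)^2,\qquad \Pi'=\Pi .
\]
If instead $0\in\operatorname{int}\mathcal C$, then $V_\lambda\supset E_{c\lambda}$ for some $c>0$. In that case let $\xi_0=0$ and $H=-\lambda^{-2}\Delta_g$, and let $\Pi'$ project onto $E_{c\lambda}$.

In both cases $\Pi'$ maps into $V_\lambda$, and $H$ is a differential operator of some order $\ell$. On the joint eigenfunctions annihilated by $\Pi'$,
\begin{equation}\label{e:Hlow}
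H\ge c\big(1+\lambda^{-1}\sqrt{-\Delta_g}\big)^2 .
\end{equation}
In wavelength coordinates, $e^{-i\xi_0\cdot x}He^{i\xi_0\cdot x}=\sum_{|\beta|\le\ell}c_\beta(x/\lambda)\partial^\beta$. The $c_\beta$ are holomorphic and uniformly bounded near $0$, and $c_0(0)=\mathcal O(1/\lambda)$.

\emph{Step 2: local interpolation.}
Define
\[
\|h\|_j^2=\sum_{|\alpha|\le q_j+n}A^{-2|\alpha|}\|\partial^\alpha h\|_{L^2(Q_j)}^2 .
\]
Let $\mathcal Y_j$ be $\C^{X_j}$ with the corresponding quotient norm, and let $\mathcal Y$ be the Hilbert sum of the $\mathcal Y_j$. For $y\in\mathcal Y$, let $h_j$ be the extension of $y|_{X_j}$ of least norm. It depends linearly on $y$.

Fix $j$ and drop the index, so that $X_j=\{x_1,\dots,x_q\}$. The Kergin polynomial \cite{Mic80} of $\tilde h=e^{-i\xi_0\cdot x}h$ is
\[
R(z)=\sum_{l<q}\int_{\Sigma_l}d^l\tilde h\Big(\sum_{i\le l+1}s_ix_i\Big)(z-x_1,\dots,z-x_l)\,ds ,
\]
where $\Sigma_l$ is the standard simplex, of volume $1/l!$. It agrees with $\tilde h$ on $X_j$. By the Sobolev inequality, $\sup_Q|\partial^\alpha h|\le CA^{|\alpha|+n}\|h\|_j$ for $|\alpha|\le q$. Hence, for complex $z$ within $10Lr$ of $Q$ in each coordinate,
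\[
|R(z)|\le CA^n\|h\|_j\sum_{l<q}\frac{(CALr)^l}{l!}\le CA^n(CALB)^{2r/B}\|h\|_j\le e^r\|h\|_j ,
\]
provided that $B$ and then $r_*$ are large.

By \cite[Thm.~1.4.2]{HorI} there is $\chi\in C_c^\infty(3LQ)$, equal to $1$ near $Q$, with $|\partial^\alpha\chi|\le(C/L)^{|\alpha|}$ for $|\alpha|\le\ell r$. Put
\[
u_j=\chi\,e^{i\xi_0\cdot x}R,\qquad Sy=\sum_ju_j .
\]
The $u_j$ have disjoint supports, and $Sy=y$ on $X$. We claim that
\begin{equation}\label{e:uj}
\|u_j\|_*\le e^{2r_j}\|h_j\|_j,\qquad\|H^{r_j}u_j\|_*\le(C/L)^{r_j}\|h_j\|_j .
\end{equation}
The first bound is immediate.

For the second, use the norms $|\phi|_{\sigma,k}=\sum_{|\alpha|\le k}\sigma^{|\alpha|}\sup_{3LQ}|\partial^\alpha\phi|/\alpha!$. They are submultiplicative and satisfy $|\partial_a\phi|_{\sigma-\delta,k-1}\le\delta^{-1}|\phi|_{\sigma,k}$. Take $\sigma=Lr\le\kappa\lambda$ and $k=\ell r$. The bounds on $\chi$ and Cauchy's estimates give
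\[
|\chi R|_{\sigma,k}\le C^r\|h\|_j,\qquad|c_\beta|_{\sigma,k}\le C,\qquad|c_0|_{\sigma,k}\le C(\kappa+\lambda^{-1})\le1/L ,
\]
where the last inequality fixes $\kappa$. So the conjugated operator has norm at most $C/L$ when $\sigma$ is lowered by $L$ and $k$ by $\ell$. Applying it $r$ times gives $|H^ru_j|\le(C/L)^r\|h\|_j$ pointwise. The support has volume at most $e^r$, and \eqref{e:uj} follows.

\emph{Step 3: projection onto the ensemble.}
Define $T:\mathcal Y\to\mathcal Y$ by $Ty=(\Pi'Sy)|_X$. We show that $\|T-I\|\le1/2$. Let $y$ have norm $1$. For dyadic $s\ge r_*$ put
\[
u^{(s)}=\sum_{r_j=s}u_j,\qquad z^{(s)}=(1-\Pi')u^{(s)} .
\]
Then $y-Ty$ is the restriction to $X$ of $\sum_sz^{(s)}$. By \eqref{e:Hlow}, \eqref{e:uj} and the disjointness of the supports,
\[
\|u^{(s)}\|_*\le e^{2s},\qquad\big\|(1+\lambda^{-1}\sqrt{-\Delta_g})^{2s}z^{(s)}\big\|_*\le(C/L)^s .
\]

If $|\alpha|\le s$, apply \eqref{e:bern} to the dyadic frequency components of $z^{(s)}$. This gives $\|\partial^\alpha z^{(s)}\|_{L^2(dx)}\le(C/L)^s\le e^{-2s}$ for $L$ large.

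If $|\alpha|>s$, then $\partial^\alpha$ occurs in $\|\cdot\|_i$ only when $r_i\ge q_i+n>s$. On such a cube $Q_i$ we have $u^{(s)}=0$, so that $z^{(s)}=-\Pi'u^{(s)}$ there. Since $|\alpha|\le r_i\le\lambda$, the bound \eqref{e:bern} gives
\[
A^{-|\alpha|}\|\partial^\alpha\Pi'u^{(s)}\|_{L^2(dx)}\le(C/A)^{|\alpha|}e^{2s}\le e^{-2|\alpha|}
\]
for $A$ large.

Together these give $(\sum_i\|z^{(s)}\|_i^2)^{1/2}\le Ce^{-s}$. The sum over $s\ge r_*$ is at most $1/2$.

\emph{Step 4: determinants.}
Take an orthonormal basis $(y_k)$ of $\mathcal Y$ made up of bases of the $\mathcal Y_j$. Write $[y_k]$ for the matrix with these columns in the standard basis of $\C^X$. By Step 3, $|\det[Ty_k]|\ge2^{-|X|}|\det[y_k]|$.

Consider the Newton polynomials $\prod_{i<l}(z^a-z_i^a)$, $l\le q_j$, in the normalized coordinates of $Q_j$. Each has $\|\cdot\|_j\le e^{r_j}$. Their values on $X_j$ form a triangular matrix whose diagonal entries are at least $e^{-t_j/16}$ in modulus. Hadamard's inequality in $\mathcal Y_j$ therefore gives
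\[
|\det[y_k]|\ge\prod_je^{-q_j(t_j/16+r_j)} .
\]

Let $\mathcal K=D^{-1}(\Pi(x,x'))_{x,x'\in X}$. This is the Gram matrix of the evaluation functionals on $V_\lambda$ for the norm $D^{1/2}\|\cdot\|\asymp\|\cdot\|_*$. Hence
\[
|\det[Ty_k]|\le(\det\mathcal K)^{1/2}\prod_kD^{1/2}\|\Pi'Sy_k\|\le(\det\mathcal K)^{1/2}\prod_j(Ce^{2r_j})^{q_j}.
\]
Finally, $G_X=(\mathcal K+\overline{\mathcal K})/2$, so $\det G_X\ge\det\mathcal K$ by the concavity of $\log\det$. Combining these inequalities proves the proposition.
\end{proof}

\section{Shallow Domains and Proofs of Theorems \ref{t:main} and \ref{t:smooth}}\label{s:proofs}

\subsection{The number of shallow domains}

\begin{prop}\label{p:shallow}
Let $M$ be analytic. Put $\theta=1$ for an analytic joint ensemble and $\theta=1/\lambda$ for a band ensemble. For every $\ve>0$ there are $\tau,c,C>0$ such that
\[
\PP\big(N_\tau(f)>\ve\lambda^n\big)\le Ce^{-c\theta\lambda^2}.
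\]
\end{prop}

\begin{proof}
Cover $M$ by the middle halves of finitely many analytic coordinate cubes $O=(-\kappa\lambda,\kappa\lambda)^n$, with $\kappa$ small. For joint ensembles take $L,B,\kappa$ as in Proposition \ref{p:joint}; its conclusion persists if $B$ is increased or $\kappa$ decreased. For bands take $L$ to be a large constant. In both cases $B\ge64$ is a large power of $2$.

We will choose a constant $K$ depending on $B$, then a large dyadic $r_1$ depending on $\ve$, and finally $\tau$. Since $D\gtrsim\theta\lambda^2$, Lemma \ref{l:unstable} allows us to assume that
\[
\|f\|\le2,\qquad U_{C\tau}(f)\lesssim\tau^{1/2}\lambda^n,\qquad\text{no domain has depth below }e^{-\lambda^2}.
\]

Divide the domains of depth at most $\tau$ into two classes. \emph{Class I} consists of those of depth at least $e^{-\lambda}$, and for it we set $d=\lceil\lambda\rceil$. \emph{Class II} consists of the others, and for it we set $d=\lceil\lambda^2\rceil$. It suffices to fix a class, a chart and $\ve'>0$, and to bound the probability that at least $\ve'\lambda^n$ domains of this class attain their depth in $\frac12O$. Suppose that this happens.

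\emph{Step 1: passage to a polynomial.}
Let $f^{[d]}$ be the Taylor polynomial of $f$ of degree $d$ at $0$. If $\kappa$ is small, then \eqref{e:bern} gives $\|u-u^{[d]}\|_{C^1(O)}\le e^{-9d}\|u\|$ for all $u\in E_\lambda$. Put
\[
b(x)=\prod_a\big(1-(x^a/\kappa\lambda)^2\big),\qquad F(x)=b(x)f^{[d]}(x)+e^{-9d}\eta\cdot x ,
\]
where $\eta$ is an independent standard Gaussian vector. Then $F$ is a Gaussian polynomial of degree $\mathcal O(d)$ with bounded variance on $O$. By Sard's theorem it is almost surely a Morse function. We may assume that $|\eta|\le\lambda^2$, so that $\|F-bf\|_{C^1(O)}\le e^{-8d}$.

For each of our domains $\Omega$, let $y$ maximize $|F|$ on $\overline\Omega\cap\overline O$. The depth of $\Omega$ is at least $e^{-d}$, and $bf$ vanishes on the boundary of $\Omega\cap O$. So $y$ lies in $\Omega\cap O$ and is a critical point of $F$. Moreover,
\[
b(y)\gtrsim1,\qquad e^{-d}\lesssim|F(y)|\le2|f(y)|,\qquad|f(y)|+|\nabla f(y)|\le C\tau .
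\]
Let $Y_0$ be the set of these points. They lie in distinct nodal domains of $f$, and $|Y_0|\ge\ve'\lambda^n$.

\emph{Step 2: heavy cubes.}
Call a dyadic cube of side $r\in[r_1,\kappa\lambda/(20L)]$ \emph{heavy} if it contains more than $Kr^n$ points of $Y_0$. Only $\mathcal O(\tau^{1/2}\lambda^n)$ cubes of side $r_1$ meet $Y_0$. For $\tau$ small, at least half of $Y_0$ therefore lies in heavy cubes.

A maximal heavy cube either has the largest permitted side, which is $\asymp\lambda$, or contains at most $K(2r)^n$ points. In both cases the maximal heavy cubes have total volume at least $c_1\lambda^n$, with $c_1>0$ independent of $r_1$.

For a cube $Q$ let
\[
[f]_Q=\sup_\alpha\big(A_0(1+|\alpha|/\lambda)\big)^{-|\alpha|}\sup_Q|\partial^\alpha f| .
\]
For a large constant $A_0$, \eqref{e:bern} and the Sobolev inequality give $\sum[f]_Q^2\lesssim\lambda^n$ over any disjoint family of cubes of side at least $1$. Discard each maximal heavy cube with $[f]_Q>e^r$, where $r$ is its side. The discarded volume is $\lesssim\lambda^n\sum_{r\ge r_1}r^ne^{-2r}$, which is less than $c_1\lambda^n/2$ for $r_1$ large.

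By Vitali's covering lemma, we can select remaining cubes $Q_j$, of sides $r_j$, such that the $10LQ_j$ are disjoint and $\sum r_j^n\ge c_2\lambda^n$. Again $c_2$ is independent of $r_1$.

Let $\Gamma(r)=\sum_{r_j\ge r}r_j^2$. If $\Gamma(r)<\lambda^nr^{-n}$, then the cubes of side $r$ have total volume less than $\lambda^nr^{-2}$. The sum of these bounds over dyadic $r\ge r_1$ is less than $c_2\lambda^n/2$. So there is a least dyadic $r_0\ge r_1$ with $\Gamma(r_0)\ge\lambda^nr_0^{-n}$, and the cubes with $r_j\ge r_0$ have total volume at least $c_2\lambda^n/2$. Keep only these cubes. Since $n\ge2$,
\begin{equation}\label{e:Gamma}
\sum_jr_j^2\ge\Gamma_0:=\max\big(\lambda^nr_0^{-n},\,(c_2/2)^{2/n}\lambda^2\big).
\end{equation}

\emph{Step 3: Leja sets.}
Fix one of the cubes, of side $r$. Since $[f]_Q\le e^r$ and $r\le\kappa\lambda$, the Taylor series of $f$ at its center is bounded by $e^{Cr}\le e^{Br}$ on the polydisc of Lemma \ref{l:leja}. For $t\in\{Br,2Br,4Br,\dots\}$, say that $y\in Y_0\cap Q$ has \emph{type} $t$ if $e^{-2t}<|f(y)|\le e^{-t}$.

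We claim that for some $t$ there is a $t$-Leja set of $q=\lceil r^2/t\rceil$ points of type $t$. Suppose not. Then there are no points of type $t\ge r^2$. By Lemma \ref{l:leja}(ii), there are $\mathcal O((r^2/t)^n)$ points of each type $t<r^2$. By Lemma \ref{l:leja}(i), there are $\mathcal O((Br)^n)$ points with $|f|>e^{-Br}$. The total is $\mathcal O((Br)^n)$, which contradicts heaviness once $K$ is a large multiple of $B^n$.

We have thus found $t_j$-Leja sets $X_j\subset Q_j\cap Y_0$ with
\[
t_j\ge Br_j,\qquad q_jt_j\ge r_j^2,\qquad q_j\le2r_j/B,\qquad|F|\le2e^{-t_j}\text{ on }X_j .
\]

\emph{Step 4: the determinant is too large.}
Let $\omega(v)=\theta|v|^{-1/2}$ for $0<|v|\le v_0$, and $\omega(v)=0$ otherwise. Here $v_0=2e^{-Br_0}$ in Class I and $v_0=2e^{-\lambda}$ in Class II. Put $\omega_y=b(y)^2\omega(F(y))$, so that $\omega_y\gtrsim\theta e^{t_j/2}$ on $X_j$.

For a joint ensemble let $X=\bigcup X_j$. Proposition \ref{p:joint} gives
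\[
\log\det\big(I+\operatorname{diag}(\omega_y)G_X\big)\ge\sum_jq_j\Big(\frac{t_j}2-C-\frac{t_j}8-7r_j\Big)\ge\frac14\sum_jr_j^2 .
\]
For a band let $X$ contain one point of each $X_j$. Lemma \ref{l:band} bounds the same quantity below by $c\sum_jr_jt_j/\lambda$. In both cases it is at least $c_3\theta\Gamma_0$, with $c_3$ independent of $r_1$.

We now replace the covariance of $bf$ by that of $F$. The two logarithms have the form $\sum_i\log(1+s_i^2)$, where the $s_i$ are the singular values of a matrix with one row for each $y\in X$. That row is $\omega(F(y))^{1/2}$ times the vector of coefficients of $bf(y)$, respectively $F(y)$, in the underlying independent Gaussians. We have $\omega(F(y))\lesssim e^{d/2}$ and $|X|\lesssim\lambda^n$, so the two matrices differ by at most $e^{-7d}$ in norm. The logarithms therefore differ by at most $1$. Hence the random variable of Proposition \ref{p:crit} satisfies
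\[
\log\mathcal Z\ge c_3\theta\Gamma_0-1 .
\]

For each fixed value of $r_0$, both $\omega$ and $\Gamma_0$ are deterministic, and Proposition \ref{p:crit} gives $\log\EE\mathcal Z\le C\theta d^nv_0^{1/2}$. In Class I this is at most $C\theta r_0^ne^{-r_0}\Gamma_0$. In Class II it is $o(\theta)$. For $r_1$ large it is therefore at most $c_3\theta\Gamma_0/2$. By Markov's inequality and \eqref{e:Gamma}, the event has probability at most $Ce^{-c\theta\lambda^2}$. We finish by summing over the $\mathcal O(\log\lambda)$ possible values of $r_0$.
\end{proof}

\subsection{Final steps of the proof of Theorem \ref{t:main}}\label{s:final}
Apply Proposition \ref{p:shallow} with $\ve/2$. Since $N_\tau$ is increasing in $\tau$, we may decrease $\tau$ until $C\tau^{1/8}\le\ve/2$. Corollary \ref{c:reduce} then gives concentration about $\med$ at the rate $e^{-c\theta\lambda^2}$. In case (a), Lemma \ref{l:cov}(iii) gives $\lambda^{-n}\med\to\nu$. \qed

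\medskip
To see the optimality claimed after Theorem \ref{t:main}, consider a joint ensemble that contains the constants. By Morse theory, $N(f+s)$ is at most one plus the number of critical points with $f\le-s$. By the Kac--Rice formula, this number has mean $\lesssim e^{-cs^2}\lambda^n$. For a large constant $s$ we thus have $\PP(N(f+s)\le\nu\lambda^n/2)\ge1/2$. The Cameron--Martin formula and Cauchy--Schwarz now give
\[
\PP\big(N(f)\le\nu\lambda^n/2\big)\ge\tfrac14e^{-Cs^2\lambda^n}.
\]
When $n=2$ this matches Theorem \ref{t:main}(a).

\subsection{Proof of Theorem \ref{t:smooth}}
The lower tail bound is contained in Corollary \ref{c:reduce}. For the upper tail it remains to bound $N_\tau(f)$.

By Lemma \ref{l:unstable}, with probability $1-\mathcal O(\lambda^{-A})$ no domain has depth below $\lambda^{-A-n}$. Put $\gamma=1/(5(A+n))$. For dyadic $\delta\in[\lambda^{-A-n},\tau]$ we have $\delta^{5\gamma/2}D\gtrsim\lambda^{1/2}$. So with probability $1-\mathcal O(\lambda^{-\infty})$, we have $\|f\|\le2$ and $U_{\delta^\gamma}(f)\lesssim\delta^{\gamma/2}\lambda^n$ for all these $\delta$.

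A domain whose depth lies in $(\delta/2,\delta]$ attains that depth at a $\delta^\gamma$-unstable point. Use \eqref{e:coarse} with $k\ge8n/\gamma$, followed by Cauchy--Schwarz and \eqref{e:PP}. The number of such domains is $\lesssim\delta^{-\gamma/8}\delta^{\gamma/4}\lambda^n$. Summing over $\delta$ gives $N_\tau(f)\le C_A\tau^{\gamma/8}\lambda^n$, and we take $\tau$ dyadic and small. \qed

\section{A Smooth Counterexample and Proof of Theorem \ref{t:counter}}\label{s:counter}

In this section we use the ordinary coordinates on $\mathbb T^2=\R^2/(2\pi\Z)^2$, and $\Delta_0$ is the flat Laplacian. For a smooth $\rho=\rho(x)>0$, let $E_\lambda(\rho)$ be the space of real functions in $E_\lambda$ for the metric $\rho(dx^2+dy^2)$. Call a continuous function \emph{$k$-rich} if there are $k$ rectangles with disjoint interiors, such that the function is positive on the boundary of each and negative at its center. A $k$-rich function has at least $k$ nodal domains, and the condition is open in $C^0$.

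\begin{lem}\label{l:step}
Fix $\rho$ and an integer $j\ge10$. There are $a,C_*>0$ such that the following holds for all large $\lambda$. Put $\Lambda=\lceil\lambda^a\rceil$ and $\rho'=\rho+\Lambda^{-j}\cos\Lambda x$. Then a standard Gaussian element of $E_\lambda(\rho')$ is $\lceil2\lambda^3\rceil$-rich with probability at least $\lambda^{-C_*}$.
\end{lem}

\begin{proof}
The constants $C$ may depend on $j$ and $\rho$, but not on $a$. For $u\in E_\lambda(\rho')$, put $v=\Delta_0u/\rho'$, which also lies in $E_\lambda(\rho')$. The function $\rho'$ is bounded in $C^j$, so elliptic regularity gives
\[
\|u\|_{H^{j+2}}+\|v\|_{H^{j+2}}\le\lambda^C\|u\| .
\]
Let $\mathcal R=(1-\Delta_0)^{-1}$, and write
\[
u=u^\flat-\Lambda^{-j}\mathcal R(v\cos\Lambda x),\qquad u^\flat:=\mathcal R(u-\rho v).
\]
Then $\|u^\flat\|_{C^{j+2,1/2}}\lesssim\|u^\flat\|_{H^{j+4}}\le\lambda^C\|u\|$.

The operator $\mathcal R$ is bounded on $L^\infty$, and
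\[
\mathcal R(ve^{i\Lambda x})=\Lambda^{-2}ve^{i\Lambda x}+\mathcal R\Big(\big(2i\Lambda^{-1}\partial_xv-\Lambda^{-2}(1-\Delta_0)v\big)e^{i\Lambda x}\Big).
\]
Using this identity three times gives
\begin{equation}\label{e:flat}
u=u^\flat-\Lambda^{-j-2}v\cos\Lambda x+\mathcal O\big(\lambda^C\Lambda^{-j-3}\|u\|\big).
\end{equation}

Let $Ju$ be the Taylor polynomial of $u^\flat$ of order $j+2$ at the origin, and fix a norm on such polynomials. Suppose that
\begin{equation}\label{e:event}
\|u\|\le\lambda^2,\qquad|Ju-y^2|\le\Lambda^{-j-3}.
\end{equation}
Consider the square $|x|,|y|\le10\lambda^3/\Lambda$. If $a$ is large, then $u^\flat=y^2+o(\Lambda^{-j-2})$ on it. Since $\rho v=\Delta_0u^\flat+u-u^\flat$, we also have $v=2/\rho(0)+o(1)$ there. By \eqref{e:flat},
\[
u=y^2-\Lambda^{-j-2}\Big(\frac2{\rho(0)}\cos\Lambda x+o(1)\Big).
\]
This is positive on the horizontal sides of the square and on the segments where $\cos\Lambda x=-1$. It is negative where $y=0$ and $\cos\Lambda x=1$. So $u$ is $\lceil2\lambda^3\rceil$-rich.

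It remains to bound the probability of \eqref{e:event} from below. Eigenfunctions span a dense subspace of $C^\infty$. We can therefore fix $\mu$, not a frequency of $\rho$, such that $E_\mu(\rho)$ realizes every jet of order $j+2$ at the origin. As $\Lambda\to\infty$, the space $E_\mu(\rho')$ converges to $E_\mu(\rho)$. If $u\in E_\mu(\rho')$ converges to $u_\infty\in E_\mu(\rho)$, then $u^\flat$ is bounded in $H^{j+4}$ and converges to $u_\infty$ in $L^2$, and hence in $C^{j+2}$. So $J$ has a uniformly bounded right inverse on $E_\mu(\rho')$. In particular, there is $u_*\in E_\lambda(\rho')$ with $Ju_*=y^2$ and $\|u_*\|\le C$.

The Gaussian vector $Ju$ has fixed dimension and variances at most $\lambda^C$. Also $\PP(\|u\|>\lambda^2/2)\le e^{-c\lambda^4}$. The symmetric set
\[
\mathcal S=\{\|u\|\le\lambda^2/2,\ |Ju|\le\Lambda^{-j-3}\}
\]
thus has probability at least a fixed negative power of $\lambda$. By symmetry and the Cameron--Martin formula, $\PP(u_*+\mathcal S)\ge e^{-\|u_*\|^2/2}\PP(\mathcal S)$. Every element of $u_*+\mathcal S$ satisfies \eqref{e:event}.
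\end{proof}

\begin{proof}[Proof of Theorem \ref{t:counter}]
Start from $\rho_9=1$. Given $\rho_{j-1}$, apply Lemma \ref{l:step} with $\lambda=\lambda^{(j)}\ge j$ so large that $\lambda^{-C_*}>\psi(\lambda)$, and set $\rho_j=\rho'$. Increase $\lambda^{(j)}$ slightly, without changing $E_{\lambda^{(j)}}(\rho_j)$, so that it is not a frequency of $\rho_j$.

The space $E_{\lambda^{(j)}}(\rho)\subset C^0$ then depends continuously on $\rho\in C^2$ near $\rho_j$. Since richness is an open condition, the inequality
\[
\PP\big(N(f_{\lambda^{(j)}})\ge(\lambda^{(j)})^3\big)\ge\psi(\lambda^{(j)})
\]
holds for all $\rho$ in a $C^2$ neighborhood of $\rho_j$.

We have $\|\rho_j-\rho_{j-1}\|_{C^{j-1}}\lesssim_j1/\Lambda$, which can be made as small as we wish. So we can arrange that the $\rho_j$ converge in $C^\infty$ to a positive function $\rho$ lying in all of these neighborhoods.
\end{proof}

\end{document}
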